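# The optimal rate in parabolic homogenization on Lipschitz cylinders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study divergence-form parabolic equations whose coefficients are random in space and time and satisfy a spectral gap inequality. We prove that the $L^2$ homogenization error is $O(\varepsilon)$, with no logarithmic loss, in every dimension $d\ge1$ and on every bounded Lipschitz domain, and we prove a matching lower bound. We also determine the sharp growth of the temporal flux corrector. For periodic coefficients, the method removes the logarithm from an estimate of Kenig, Lin and Shen.

## 1. Introduction

### 1.1 Setting

For $z=(x,t)\in\mathbb R^{d+1}$ write $|z|=(|x|^2+|t|)^{1/2}$, $rz=(rx,r^2t)$, $f^\varepsilon(z)=f(z/\varepsilon)$ and $Q_r(z)=B_r(x)\times(t-r^2,t+r^2)$. The same conventions apply to the Fourier variable $\zeta=(\xi,\tau)$. The $L^2$ norm is $\|\cdot\|$, or $\|\cdot\|_A$ on a set $A$. Put $2^*=2(d+2)/d$.

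Unknowns take values in $\mathbb R^m$. A coefficient field is a measurable family of linear maps $a(z)$ on $\mathbb R^{m\times d}$ with
$$e\cdot a(z)e\ge\mu|e|^2,\qquad |a(z)e|\le\mu^{-1}|e|.$$
No symmetry or smoothness is assumed. As in Geng and Xu [GX], the field is random, is stationary under space-time shifts, and satisfies
$$\operatorname{Var}X\le\lambda_1\langle|\partial X|^2\rangle,\qquad |\partial X|^2:=\int_{\mathbb R^{d+1}}\Big(\int_{Q_1(z)}\Big|\frac{\partial X}{\partial a}\Big|\Big)^2dz. \tag{SG}$$
Here $\langle\cdot\rangle$ is the expectation. We write $[X]_p=\langle|X|^p\rangle^{1/p}$.

Let $\bar a$ be the homogenized tensor and $\Omega_T=\Omega\times(0,T)$. For deterministic $F$, consider
$$(\partial_t-\nabla\cdot a^\varepsilon\nabla)u_\varepsilon=F=(\partial_t-\nabla\cdot\bar a\nabla)u_0\quad\text{in }\Omega_T, \tag{1.1}$$
with zero initial and lateral data.

For systems we need one property of the constant-coefficient elliptic problem. Let $\delta=\operatorname{dist}(\cdot,\partial\Omega)$, and let $N$ be the nontangential maximal operator.

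**(R)** For $b\in\{\bar a,\bar a^T\}$ and $f\in H^1(\partial\Omega)$, the weak solution of $\nabla\cdot b\nabla u=0$ with boundary value $f$ satisfies
$$\|N(\nabla u)\|_{L^2(\partial\Omega)}+\|\delta^{1/2}\nabla^2u\|_\Omega\le C\|f\|_{H^1(\partial\Omega)}.$$

No condition is needed for $d=1$. Property (R) holds on every bounded Lipschitz domain if $\bar a$ is symmetric; see [KLS, Theorem 2.1] and the references there. It therefore **always holds for scalar equations**, where only the symmetric part of $\bar a$ matters. For nonsymmetric systems on $C^1$ domains, it follows from the single layer representation [HMT] and the square function bound for layer potentials [HMMM].

### 1.2 Previous results

Armstrong, Bordas and Mourrat [ABM] proved an algebraic rate with a small exponent, assuming finite range of dependence. The best bounds I know under (SG) are those of [GX, Theorems 1.1 and 1.2]. They require $d\ge2$ and give:

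- stationary correctors with all moments finite, and a temporal flux corrector growing at most like $\ln^{3/4}$ when $d=2$;
- on $C^1$ cylinders, an $L^2$ error $\varepsilon\ln(1/\varepsilon)$ for $d\ge3$ and $\varepsilon\ln^{7/4}(1/\varepsilon)$ for $d=2$, with constants depending on $T$;
- on $\mathbb R^{d+1}$, an $L^{2^*}$ error $\varepsilon$ for $d\ge3$ and $\varepsilon\ln^{3/4}(1/\varepsilon)$ for $d=2$, under an extra weighted $L^q$ condition on $F$.

The weight $\ln^{3/4}$ also appears in the later work of Pan, Wang and Xu [PWX].

The known bounds on Lipschitz domains contain a logarithm even for periodic coefficients. The rate $\varepsilon$ holds on $C^{1,1}$ cylinders [GS], while Xu and Zhou [XZ] obtain $\varepsilon\ln(1/\varepsilon)$ on Lipschitz cylinders. For symmetric Hölder elliptic systems with data in $L^2(\Omega)\times H^1(\partial\Omega)$, Kenig, Lin and Shen [KLS] obtain $\varepsilon|\ln\varepsilon|^{1/2+}$ and ask whether the logarithm is necessary. See also [Z].

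### 1.3 New results

The constants $C,\gamma$ below depend only on $d,m,\mu,\lambda_1,\Omega$ and the constant in (R). Throughout, $0<\varepsilon\le1$ and $p\ge2$.

**Theorem 1 (error).** Let $d,m\ge1$ and assume (SG).

(a) Let $\Omega$ be a bounded Lipschitz domain, satisfying (R) if $m>1$. For all $T\in(0,\infty]$ and $F\in L^2(\Omega_T)$,
$$\big[\|u_\varepsilon-u_0\|_{\Omega_T}\big]_p\le Cp^\gamma\,\varepsilon\,\|F\|_{\Omega_T}.$$

(b) For compactly supported $F\in L^2(\mathbb R^{d+1})$, the finite-energy solutions on the whole space satisfy
$$\big[\|u_\varepsilon-u_0\|_{L^{2^*}(\mathbb R^{d+1})}\big]_p\le Cp^\gamma\,\varepsilon\,\|F\|.$$

(c) In the setting of (a), suppose that $\nabla\cdot(ae)$ is not almost surely zero for some constant matrix $e$. Then
$$\liminf_{\varepsilon\to0}\varepsilon^{-1}\big[\|u_\varepsilon-u_0\|_{\Omega_T}\big]_2>0$$
for some $F$. If $m=1$, this holds for every $F\ne0$.

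If $m=1$ and $d\ge2$, one may take $\gamma=1$ in (a) and (b). The error divided by $\varepsilon\|F\|$ then has a uniformly bounded exponential moment.

Let $(e_i)$ be the standard basis of $\mathbb R^{m\times d}$, and put $\|k\|_*=\big\||\xi||\zeta|^{-2}\hat k\big\|$.

**Theorem 2 (correctors).** Let $d,m\ge1$ and assume (SG). There are stationary mean-zero fields $\phi_i$ and $q_i=a(e_i+\nabla\phi_i)-\bar ae_i$ with $\partial_t\phi_i=\nabla\cdot q_i$. For compactly supported deterministic $k,f\in L^2$, they satisfy
$$\big[\|\phi_i\|_{L^{2^*}(Q_1)}+\|\nabla\phi_i\|_{Q_1}\big]_p\le Cp^\gamma,\qquad \Big[\int k\cdot\phi_i+f\cdot q_i\Big]_p\le Cp^\gamma(\|k\|_*+\|f\|). \tag{1.2}$$
Let $\sigma_i$ be the temporal flux corrector of [GX], that is, the solution of $(\partial_t^2+\Delta)\sigma_i=-\partial_tq_i-\nabla\phi_i$ with stationary mean-zero space-time gradient. Then
$$\Big[\int_{Q_1(z)}\sigma-\int_{Q_1}\sigma\Big]_p\le Cp^\gamma\begin{cases}(2+|z|)^{1/2},&d=1,\\ \ln^{1/2}(2+|z|),&d=2,\\ 1,&d\ge3.\end{cases} \tag{1.3}$$
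For $d\le2$ there is a scalar ensemble for which (1.3) can be reversed, up to a constant, for $p=2$ and all large $|z|$.

**Theorem 3 (periodic coefficients).** Let $a$ be deterministic and $\mathbb Z^{d+1}$-periodic, and let $\Omega$ be as in Theorem 1(a). Then
$$\|u_\varepsilon-u_0\|_{\Omega_T}\le C\varepsilon\|F\|_{\Omega_T}.$$
If $a$ is independent of $t$, the solutions $\bar u_\varepsilon,\bar u_0$ of the elliptic Dirichlet problems with right side $F$ and boundary value $f$ satisfy
$$\|\bar u_\varepsilon-\bar u_0\|_\Omega\le C\varepsilon\big(\|F\|_\Omega+\|f\|_{H^1(\partial\Omega)}\big).$$

The last estimate answers the question in [KLS], and it does not need Hölder continuity. I do not address the locally averaged $L^q$ estimates or the commutator estimates of [GX].

### 1.4 Method

We estimate the mean $\langle u_\varepsilon\rangle-u_0$ and the fluctuation $u_\varepsilon-\langle u_\varepsilon\rangle$ separately; compare [MO]. This matters because duality with deterministic test functions does not control the random $L^2$ norm, as [PWX] point out.

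For the mean we use duality as in [S], and remove the two logarithms separately. A spectral div-curl estimate replaces the flux corrector and removes the two-dimensional loss. After taking expectations, the critical boundary term has constant coefficients, and Dahlberg's bilinear estimate [D] bounds it without a logarithm.

For the fluctuation we combine (SG) with a Morrey estimate that is weak enough to hold on Lipschitz domains. No result of [GX] is used.

## 2. Standard tools

Let $\Omega$ be $\mathbb R^d$ or a bounded Lipschitz domain. Choose $r_0$ so that in every ball of radius $r_0$, the domain agrees with a rotated epigraph of fixed Lipschitz constant. For $\Omega=\mathbb R^d$ take $r_0=\infty$. On a bounded domain the energy estimate lets us assume $\varepsilon\le r_0/100$. Every statement about the equation has an adjoint version, which we also use.

**Energy space.** Let $E$ be the completion of $C_c^\infty(\mathbb R^{d+1})$ in the norm $\|u\|_E=\||\zeta|\hat u\|$. Let $E_\Omega$ be the subspace of functions vanishing outside $\Omega\times\mathbb R$. Let $P_h$ average over the cells of the grid $h\mathbb Z^d\times h^2\mathbb Z$. Sobolev's inequality and Plancherel's theorem give
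$$\|u\|_{L^{2^*}}\le C\|u\|_E,\qquad \|u(\cdot+z)-u\|\le C|z|\|u\|_E,\qquad \|u-P_hu\|\le Ch\|u\|_E. \tag{2.1}$$
In particular, $\|k\|_*\le\|k\|_{E^*}\le Cr\|k\|$ if $k$ is supported in a cube $Q_r$.

The form $B_\varepsilon(u,\psi)=\int\partial_tu\cdot\psi+a^\varepsilon\nabla u\cdot\nabla\psi$ is bounded on $E$. By Kaplan's hidden coercivity [K], it induces an isomorphism $E_\Omega\to E_\Omega^*$, and
$$\|u\|_E\le C\|B_\varepsilon(u,\cdot)\|_{E_\Omega^*}\qquad(u\in E_\Omega). \tag{2.2}$$
The same holds for the form $B_0$ defined with $\bar a$. We extend $F$ by zero and solve (1.1) in $E_\Omega$. The energy identity shows that these solutions vanish for $t\le0$, so they restrict to the solutions on $\Omega_T$.

**Local solutions.** Let $Q$ be a cube of radius at most $r_0$. A *local solution in $Q$* is a function $v$ with $v,\nabla v\in L^2(Q)$ that vanishes outside $\Omega\times\mathbb R$ and solves the homogeneous equation in $Q\cap(\Omega\times\mathbb R)$. The following estimates are uniform over coefficient fields.

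**(L1) Caccioppoli.** If $\chi\in C_c^\infty(Q)$, then $\|\chi v\|_E\le C_\chi\|v\|_Q$. If $Q=Q_{4r}$, then
$$\|\nabla v\|_{Q_r}\le Cr^{-1}\inf_c\|v-c\|_{Q_{4r}}.$$
The constant $c$ is allowed because either $B_{2r}\subset\Omega$ or $v$ vanishes on a fixed proportion of $Q_{4r}$.

**(L2) Poincaré.** Let $Q=Q_{2r}$. Let $v^\circ$ be $v$ minus its mean over $Q_r$ if $B_r\subset\Omega$, and $v^\circ=v$ otherwise. Then $v^\circ$ is a local solution in $Q_r$, and $\|v^\circ\|_{Q_r}\le Cr\|\nabla v\|_{Q_{2r}}$.

**(L3) Meyers [GiS].** There is $s>2$ such that, after scaling to $Q=Q_2$ and allowing a right side $k+\nabla\cdot f$,
$$\|\nabla v\|_{L^s(Q_1)}\le C\big(\|\nabla v\|_{Q_2}+\|k\|_{Q_2}+\|f\|_{L^s(Q_2)}\big).$$
Flattening and odd reflection reduce the boundary case to the interior case.

We also use the usual interior versions of (L1) and (L2) with a right side $\nabla\cdot f$.

**Moments.** Applying (SG) to $|X-\langle X\rangle|^{p/2}$ and using Hölder's inequality gives the standard bound
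$$[X-\langle X\rangle]_p\le Cp\,[\,|\partial X|\,]_p. \tag{2.3}$$
We apply it only to bounded functionals that are Fréchet differentiable in $a\in L^\infty$.

## 3. Correctors: proof of Theorem 2

Steps 1 and 2 follow the annealed Meyers and buckling strategy of [DO, JO, GX].

Fix $e=e_i$ and $0<\beta\le1$. Exponentially weighted energy estimates give, for every $a$, a unique solution of
$$(\beta+\partial_t)\phi_\beta=\nabla\cdot J_\beta,\qquad J_\beta=a(e+\nabla\phi_\beta),$$
with $\sup_z(\|\phi_\beta\|_{Q_1(z)}+\|\nabla\phi_\beta\|_{Q_1(z)})\le C_\beta$. It is stationary and differentiable in $a$. Taking expectations in the equations for $\phi_\beta$ and $|\phi_\beta|^2$ gives $\langle\phi_\beta\rangle=0$ and $\langle|\nabla\phi_\beta|^2\rangle\le C$. Put
$$X_R=1+R^{-(d+2)/2}\|\nabla\phi_\beta\|_{Q_R}.$$

**Step 1: linear functionals.** For compactly supported deterministic $k,f,f'\in L^2$, let
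$$Y=\int k\cdot\phi_\beta+f'\cdot\nabla\phi_\beta+f\cdot J_\beta.$$
We claim that for all $p$ above some $p_0(d,m,\mu)$,
$$[Y-\langle Y\rangle]_p\le Cp[X_1]_p\big(\|k\|_*+\|f\|+\|f'\|\big). \tag{3.1}$$
The derivative of $Y$ in a direction $\dot a$ is
$$\int(f-\nabla v)\cdot\dot a(e+\nabla\phi_\beta),\qquad\text{where }(\beta-\partial_t-\nabla\cdot a^T\nabla)v=k-\nabla\cdot(f'+a^Tf). \tag{3.2}$$
Let $1/\bar s=1/2-1/p$ and $\mathcal L=L^2(\mathbb R^{d+1};L^{\bar s}(\mathbb P))$. By Hölder's inequality, stationarity and Minkowski's inequality,
$$[\,|\partial Y|\,]_p=\sup_{[H]_{\bar s}=1}\langle H^2|\partial Y|^2\rangle^{1/2}\le C[X_1]_p\sup_{[H]_{\bar s}=1}\|H(f-\nabla v)\|_{\mathcal L}.$$

Let $\lambda=\mu^{-3}$, so that $|\lambda^{-1}a^T-I|\le(1-\mu^4)^{1/2}<1$. Put $\bar v=(\beta-\partial_t-\lambda\Delta)^{-1}k$ and $\mathcal T=\lambda\nabla(\beta-\partial_t-\lambda\Delta)^{-1}\nabla\cdot$. Then
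$$\nabla v=\nabla\bar v+\mathcal T\big((\lambda^{-1}a^T-I)\nabla v-\lambda^{-1}(f'+a^Tf)\big),\qquad\|\nabla\bar v\|\le C\|k\|_*.$$
The operator $\mathcal T$ has norm at most $1$ on $L^2$. It is a parabolic Calderón–Zygmund operator, uniformly in $\beta$, so it is bounded on $L^2(\mathbb R^{d+1};L^4(\mathbb P))$. By interpolation, its norm on $\mathcal L$ is at most $1+o(1)$ as $\bar s\downarrow2$.

Multiply the identity by $H$ and sum the Neumann series. For $p\ge p_0$ this gives $\|H\nabla v\|_{\mathcal L}\le C(\|k\|_*+\|f\|+\|f'\|)$. Now (2.3) proves (3.1).

**Step 2: buckling.** Consider pairs $(\nabla u,J)\in L^2(Q_2)$ with $\partial_tu=\nabla\cdot J$. By the Aubin–Lions lemma, the map sending such a pair to $u$ minus its mean is compact into $L^2(Q_2)$. Approximate it by a finite-rank operator. For each $\theta>0$ this gives finitely many $\Psi_n\in L^2(Q_2)$ such that
$$\inf_c\|u-c\|_{Q_2}\le\theta\|(\nabla u,J)\|_{Q_2}+\sum_n\Big|\int_{Q_2}\Psi_n\cdot(\nabla u,J)\Big|.$$

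Let $1\le R\le\beta^{-1/2}$. The function $\tilde\phi=\exp(\beta t)\phi_\beta$ solves $\partial_t\tilde\phi=\nabla\cdot a(\nabla\tilde\phi+\exp(\beta t)e)$, and $\exp(\beta t)\simeq1$ on $Q_{4R}$. Apply Caccioppoli's inequality and the last display to $u=R^{-1}\tilde\phi(R\,\cdot)$. Each resulting linear functional has mean at most $C_\theta$, and (3.1) controls its fluctuation. Hence
$$[X_R]_p\le C\theta[X_{2R}]_p+C_\theta\big(1+pR^{-(d+2)/2}[X_1]_p\big).$$
Covering and stationarity give $[X_{2R}]_p\le C[X_R]_p$, so the first term is absorbed for a fixed small $\theta$. Also $X_1\le CR^{(d+2)/s}X_{2R}$ by (L3). Therefore
$$[X_1]_p\le CR^{(d+2)/s}\big(1+pR^{-(d+2)/2}[X_1]_p\big).$$
Since $s>2$, taking $R$ to be a sufficiently large fixed power of $p$ absorbs the last term. Thus $[X_1]_p\le Cp^\gamma$ for all $\beta\le R^{-2}$.

**Step 3: the limit.** By (L1), (L2) and (2.1),
$$\|\phi_\beta\|_{L^{2^*}(Q_1)}\le C\Big(X_4+\Big|\int_{Q_2}\tilde\phi\Big|\Big).$$
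The integral is controlled by (3.1), because $\|k\|_*\le C\|k\|$ for $k$ supported in $Q_2$, in every dimension $d\ge1$. Take a weak subsequential limit of $(\phi_\beta,\nabla\phi_\beta)$ in $L^2(\mathbb P)$ as $\beta\to0$. It solves the corrector equation, and (1.2) follows by lower semicontinuity.

The same construction for $a^T(x,-t)$ gives adjoint correctors:
$$-\partial_t\phi_j^*=\nabla\cdot q_j^*,\qquad q_j^*=a^T(e_j+\nabla\phi_j^*)-\bar a^Te_j.$$
Taking expectations in the equations for $\phi_i\cdot\phi_j$ and $\phi_i\cdot\phi_j^*$ shows that $\bar a$ is elliptic and that $\langle q_j^*\rangle=0$.

**Step 4: growth of $\sigma$.** Let $\mathsf P(d\zeta)$ be the spectral resolution of the shift group on $L^2(\mathbb P)$. Let $\varsigma_Z$ be the spectral measure of a stationary field $Z$, summed over components. The increments of $\sigma_i$ have the spectral representation
$$\frac{\mathrm i\,\mathsf P(d\zeta)(\tau q_i+\phi_i\otimes\xi)}{\tau^2+|\xi|^2}. \tag{3.3}$$
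Let $\Psi=1_{Q_1(z)}-1_{Q_1}$. Add a positive constant to the denominator in (3.3), so that the resulting test functions decay exponentially. Apply (1.2), and remove the constant by Fatou's lemma. This gives
$$\Big[\int\Psi\sigma\Big]_p^2\le Cp^{2\gamma}\int|\hat\Psi|^2\Big(\frac1{\tau^2+|\xi|^2}+\frac1{|\zeta|^4}\Big)d\zeta.$$
The bracket is bounded for $|\zeta|\ge1$ and is at most $C|\zeta|^{-4}$ for $|\zeta|\le1$. Moreover $\|\Psi\|\le C$ and $|\hat\Psi|\le C\min(1,|z||\zeta|)$. The integral is therefore at most
$$C+C\int_0^1\min(1,|z|^2r^2)\,r^{d-3}\,dr,$$
which proves (1.3).

**Step 5: sharpness.** Let $m=1$ and $a=(1+\kappa\sin\mathcal G)I$ with $0<\kappa\le\frac12$. Here $\mathcal G$ is space-time white noise convolved with an even $\chi\in C_c^\infty(Q_1)$ of integral one. The Gaussian Poincaré inequality gives (SG).

By (3.2), the first Wiener chaos kernel of $\int k\phi_{\beta,j}$ is
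$$K_j=-\kappa\,\chi*\langle\cos\mathcal G\ \nabla v\cdot(e_j+\nabla\phi_{\beta,j})\rangle.$$
Let $\bar v=(\beta-\partial_t-\Delta)^{-1}k$. Energy estimates give $\|\nabla v-\nabla\bar v\|\le C\kappa\|\nabla\bar v\|$ and $\langle|\nabla\phi_\beta|^2\rangle\le C\kappa^2$. Hence, with $c_0=\langle\cos\mathcal G\rangle>0$,
$$\|K_j+\kappa c_0\,\chi*\partial_j\bar v\|\le C\kappa^2\|\nabla\bar v\|.$$
This inequality passes to the weak limit $\beta\to0$, where $\|\nabla\bar v\|\simeq\|k\|_*$, and then to Schwartz functions $k$.

Fix $\kappa$ small. If $\hat k$ is supported near the origin, we obtain $\sum_j\operatorname{Var}\int k\phi_j\ge c\|k\|_*^2$. Thus $\varsigma_\phi\ge c|\xi|^2|\zeta|^{-4}d\zeta$ near the origin. By the corrector equation, contracting (3.3) with $\xi$ gives $\mathrm i\mathsf P(d\zeta)\phi_i$. Consequently
$$\Big[\int\Psi\sigma\Big]_2^2\ge c\int_{|\zeta|\le c}|\exp(\mathrm iz\cdot\zeta)-1|^2|\zeta|^{-4}d\zeta.$$
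Each dyadic shell of radius $r\in[1/|z|,c]$ contributes at least $cr^{d-2}$. Summing over the shells reverses (1.3). ∎

## 4. The mean of the error

In this section we use only stationarity and the following hypothesis.

**(H)** There are stationary, mean-zero, square-integrable correctors $\phi,\phi^*$ with square-integrable gradients, and $\int|\zeta|^{-2}d(\varsigma_q+\varsigma_{q^*})\le C$.

Theorem 2 implies (H). Indeed, (1.2) gives $\varsigma_q,\varsigma_{q^*}\le C\,d\zeta$, these measures are finite, and $|\zeta|^{-2}$ is locally integrable for all $d\ge1$.

### 4.1 A div-curl estimate

For matrix-valued $g$ write $g_i=g\cdot e_i$. Repeated indices are summed.

**Lemma 4.1.** For deterministic $g\in H^1(\mathbb R^{d+1})$, the field $\mathcal K=\varepsilon\phi_i^\varepsilon\partial_tg_i-q_i^\varepsilon\nabla g_i$ satisfies
$$\langle\|\mathcal K\|_{E^*}^2\rangle\le C\varepsilon^2\|g\|_E^2.$$

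*Proof.* By scaling and density, take $\varepsilon=1$, $g\in C_c^\infty$ and a single index $i$. Then
$$\hat{\mathcal K}(\zeta')=\mathrm i\int\hat g(\zeta'-\zeta)\,\mathsf P(d\zeta)\big((\tau'-\tau)\phi-q(\xi'-\xi)\big).$$
The corrector equation says that $\mathsf P(d\zeta)(\tau\phi-q\xi)=0$. So in the last factor we may replace $\zeta'-\zeta$ by $\zeta'$. Do this on the set where $|\zeta'|<|\zeta'-\zeta|$. With $\ell=\min(|\zeta'|,|\zeta'-\zeta|)$, orthogonality gives
$$\langle|\hat{\mathcal K}(\zeta')|^2\rangle\le2\int|\hat g(\zeta'-\zeta)|^2\big(\ell^4\,\varsigma_\phi(d\zeta)+\ell^2\,\varsigma_q(d\zeta)\big).$$
We have $\ell^2\le|\zeta'||\zeta'-\zeta|$. The triangle inequality also gives $\ell\le2|\zeta'||\zeta'-\zeta|/|\zeta|$. Divide by $|\zeta'|^2$ and integrate in $\zeta'$:
$$\langle\|\mathcal K\|_{E^*}^2\rangle\le\Big(2\langle|\phi|^2\rangle+8\int|\zeta|^{-2}d\varsigma_q\Big)\|g\|_E^2.\qquad∎$$

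### 4.2 The boundary cancellation

Let $\Omega$ be bounded, and let $O_r=\{x\in\Omega:\delta(x)<r\}$. We also write $O_r$ for $O_r\times\mathbb R$. Define
$$\mathcal M(u)=\inf\big(\|u'\|_{H^2(\Omega)}+\|N(\nabla u'')\|_{L^2(\partial\Omega)}+\|\delta^{1/2}\nabla^2u''\|_\Omega\big).$$
The infimum is over splittings $u=u'+u''$ with $\nabla\cdot\bar a\nabla u''=0$. For adjoint solutions use $\bar a^T$. For $d=1$ take $u''=0$.

Choosing $u'$ to be a volume potential and applying (R) gives
$$\mathcal M(u)\le C\big(\|\nabla\cdot\bar a\nabla u\|_\Omega+\|u\|_{H^1(\partial\Omega)}\big). \tag{4.1}$$
The trace theorem for $u'$ and the definition of $N$ for $u''$ give
$$\|\nabla u\|_\Omega+\|\delta^{1/2}\nabla^2u\|_\Omega+\sup_{r>0}r^{-1/2}\|\nabla u\|_{O_r}\le C\mathcal M(u). \tag{4.2}$$

Fix $\eta\in C_c^\infty(\Omega;[0,1])$ with $\eta=0$ on $O_\varepsilon$, $\eta=1$ on $\Omega\setminus O_{2\varepsilon}$, and $|\nabla\eta|\le C/\varepsilon$. The next lemma is a form of Dahlberg's bilinear estimate.

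**Lemma 4.2.** Uniformly in $\varepsilon$,
$$\Big|\int_\Omega\partial_k(\eta\nabla u)_i\,(\eta\nabla v)_j\Big|\le C\mathcal M(u)\mathcal M(v).$$

*Proof.* By homogeneity, take splittings $u=u'+u''$ and $v=v'+v''$ whose defining sums are at most one. By (4.2), any integral of $|\nabla\eta|$ times two gradients of these four pieces is $O(1)$.

It remains to bound $\int\eta^2\partial_k(\nabla u)_i(\nabla v)_j$. The contribution of $u'$ is bounded by Cauchy–Schwarz. So is that of the pair $(u'',v')$, after integrating by parts in $x_k$.

For the pair $(u'',v'')$ use a partition of unity. We must bound $\int W\,\partial_kP$, where $P$ is a first derivative of $u''$ and $W=\chi\eta^2(\nabla v'')_j$. Here $\chi$ is supported in a boundary chart, since the interior piece is immediate. We have
$$\|\delta^{1/2}\nabla P\|+\|\delta^{1/2}\nabla W\|+\|NW\|_{L^2(\partial\Omega)}\le C.$$

In the chart, $\Omega=\{x_d>\varphi(x')\}$. Define $\rho(x)$ by $x_d=A\rho+(\vartheta_\rho*\varphi)(x')$, where $\vartheta_\rho$ is a mollifier at scale $\rho$ and $A$ is large. This classical regularized distance [D] satisfies $\rho\simeq\delta$ and $|\nabla\rho|\simeq1$, and $\rho|\nabla^2\rho|^2dx$ is a Carleson measure.

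Write the equation for $P$ as $\bar a_{nl}\partial_n\partial_lP=0$, with $m\times m$ blocks $\bar a_{nl}$. Put $\nu=\nabla\rho$ and $M=\nu_n\nu_l\bar a_{nl}$. Ellipticity gives $|M^{-1}|\le C$. Expanding the derivatives verifies the identity
$$\partial_kP=M^{-1}\nu_n\bar a_{nl}\big(\partial_l(\rho\,\partial_kP)-\partial_k(\rho\,\partial_lP)\big)+M^{-1}\nu_k\,\partial_n(\rho\,\bar a_{nl}\partial_lP).$$
Multiply by the compactly supported function $W$ and integrate by parts:
$$\Big|\int W\partial_kP\Big|\le C\int\rho|\nabla P|\big(|\nabla W|+|\nabla^2\rho||W|\big).$$
Carleson's lemma gives $\int\rho|\nabla^2\rho|^2|W|^2\le C\|NW\|_{L^2(\partial\Omega)}^2$. Cauchy–Schwarz finishes the proof. ∎

### 4.3 The expansion

For Theorem 3 we allow nonzero lateral data. Given a deterministic $u_0$ on $\Omega\times\mathbb R$, set
$$\mathcal D(u_0)^2=\int_{\mathbb R}\mathcal M(u_0(t))^2dt+\||\partial_t|^{1/2}\nabla u_0\|^2+\|\partial_tu_0\|^2.$$
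Define $u_\varepsilon$ by requiring $u_\varepsilon-u_0\in E_\Omega$ and $B_\varepsilon(u_\varepsilon,\cdot)=B_0(u_0,\cdot)$ on $E_\Omega$.

For the solution of (1.1),
$$\mathcal D(u_0)\le C\|F\|. \tag{4.3}$$
To see this, take the Fourier transform in $t$ and test with $\overline{\hat u_0}$. The real and imaginary parts give $|\tau|\|\hat u_0\|+|\tau|^{1/2}\|\nabla\hat u_0\|\le C\|\hat F\|$. Hence also $\|\nabla\cdot\bar a\nabla u_0\|\le C\|F\|$, and (4.1) applies.

**Proposition 4.3.** Assume (H) and (R). Put $g=\eta\nabla u_0$ and $w=u_\varepsilon-u_0-\varepsilon\phi_i^\varepsilon g_i$. Then
$$\langle\|w\|_E^2\rangle\le C\varepsilon\,\mathcal D(u_0)^2,\qquad \|\langle u_\varepsilon\rangle-u_0\|\le C\varepsilon\,\mathcal D(u_0). \tag{4.4}$$
On the whole space, with $g=\nabla u_0$, we have $\langle\|w\|_E^2\rangle\le C\varepsilon^2\|F\|^2$.

*Proof.* By mollifying in $t$, assume $g\in H^1(\mathbb R^{d+1})$. We repeatedly use the identity $\langle\|Z^\varepsilon f\|^2\rangle=\langle|Z|^2\rangle\|f\|^2$ for stationary $Z$ and deterministic scalar $f$.

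*Energy estimate.* The corrector equation gives $\partial_t(\varepsilon\phi_i^\varepsilon g_i)=\nabla\cdot(q_i^\varepsilon g_i)+\mathcal K$. So $\phi_i^\varepsilon g_i$ belongs to $L^2_tH^1_x\cap H^1_tH^{-1}_x$, and $w\in E_\Omega$ almost surely. The same identity gives
$$-B_\varepsilon(w,\psi)=\mathcal R(\psi):=\int\mathcal K\cdot\psi+\mathcal E\cdot\nabla\psi,$$
where
$$\mathcal E=(a^\varepsilon-\bar a)(\nabla u_0-g)+\varepsilon a^\varepsilon(\phi_i^\varepsilon\otimes\nabla g_i).$$
By (2.2) and Lemma 4.1,
$$\langle\|w\|_E^2\rangle\le C\langle\|\mathcal R\|_{E_\Omega^*}^2\rangle\le C\big(\|\nabla u_0-g\|^2+\varepsilon^2\|g\|_E^2\big). \tag{4.5}$$
On the whole space, Plancherel's theorem gives $\|\nabla u_0\|_E\le C\|F\|$, which proves the last assertion.

On a bounded domain, normalize $\mathcal D(u_0)=1$. Then (4.2) gives $\|\nabla u_0-g\|\le C\varepsilon^{1/2}$ and $\|g\|_E\le C\varepsilon^{-1/2}$. This proves the first bound in (4.4).

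*Duality.* Let $G$ be deterministic and smooth, with $\|G\|=1$. Let $v_\varepsilon,v_0\in E_\Omega$ solve the adjoint problems with right side $G$. Put $h=\eta\nabla v_0$ and $V=v_0+\varepsilon\phi_j^{*\varepsilon}h_j$. Since $\langle\phi\rangle=0$,
$$\int G\cdot(\langle u_\varepsilon\rangle-u_0)=\Big\langle\int G\cdot w\Big\rangle=-\langle\mathcal R(v_\varepsilon-V)\rangle-\langle\mathcal R(V)\rangle.$$
The first term on the right is $O(\varepsilon)$, by (4.5) and its adjoint version. For the second, write
$$\nabla V=(e_j+\nabla\phi_j^*)^\varepsilon h_j+\mathcal E',\qquad \mathcal E'=\nabla v_0-h+\varepsilon\phi_j^{*\varepsilon}\otimes\nabla h_j.$$
Then $\langle\mathcal R(V)\rangle$ is the sum of five terms.

1. The term $\langle\int\mathcal K\cdot v_0\rangle$ vanishes, because $\langle\mathcal K\rangle=0$.
2. The term $\langle\int\mathcal E\cdot\mathcal E'\rangle$ is $O(\varepsilon)$, because $\langle\|\mathcal E\|^2+\|\mathcal E'\|^2\rangle\le C\varepsilon$.
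3. The term $\langle\int(a^\varepsilon-\bar a)(\nabla u_0-g)\cdot(e_j+\nabla\phi_j^*)^\varepsilon h_j\rangle$ is bounded by $C\|\nabla u_0\|_{O_{2\varepsilon}}\|\nabla v_0\|_{O_{2\varepsilon}}\le C\varepsilon$.
4. The term $\varepsilon^2\langle\phi_i\cdot\phi_j^*\rangle\int\partial_tg_i\,h_j$ is bounded by $C\varepsilon^2\|g\|_E\|h\|_E\le C\varepsilon$.
5. The last term is $\varepsilon c_{ijk}\int\partial_kg_i\,h_j$, where
$$c_{ijk}=\big\langle a(\phi_i\otimes\mathbf e_k)\cdot(e_j+\nabla\phi_j^*)-(q_i\mathbf e_k)\cdot\phi_j^*\big\rangle$$
and $(\mathbf e_k)$ is the basis of $\mathbb R^d$. These are bounded constants. Lemma 4.2 at each time, followed by Cauchy–Schwarz in $t$, shows that this term is $O(\varepsilon)$.

The function $\langle u_\varepsilon\rangle-u_0$ is deterministic. Taking the supremum over deterministic $G$ therefore proves the second bound in (4.4). ∎

## 5. Fluctuations: proof of Theorem 1(a) and (b)

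### 5.1 Morrey estimates

**Lemma 5.1.** There are $\alpha>0$ and a stationary field $\mathcal X\ge1$, with $[\mathcal X]_p\le Cp^\gamma$, such that every local solution for $a^\varepsilon$ in $Q_R(y)$, with $4\varepsilon\le R\le r_0$, satisfies
$$\|\nabla v\|_{Q_{4\varepsilon}(y)}\le\mathcal X^\varepsilon(y)\,(\varepsilon/R)^{1+\alpha}\|\nabla v\|_{Q_R(y)}.$$
If $m=1$ and $d\ge2$, then $\mathcal X$ can be taken constant.

*Proof.* For $m=1$, the De Giorgi–Nash estimate up to the boundary [LSU], together with (L1) and (L2), gives the factor $C(\varepsilon/R)^{d/2+\alpha}$. This proves the last assertion. In general we use the compactness method of Avellaneda and Lin [AL].

*Constant coefficients.* Let $v$ be a local solution for $\bar a$ in $Q_{1/2}$, relative to an epigraph with the fixed Lipschitz constant. Suppose $\|v\|_{Q_{1/2}}\le C$. Time differences of $v$ are local solutions. By (L1) and (2.1), each difference with step $h$ gains a factor $|h|^{1/2}$ in $L^2$ on a smaller cube.

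Using third differences, we see that $\partial_tv$ is a local solution in $Q_{1/3}$ with bounded $L^2$ norm. Apply (L1) and (L3) to $v$ and to $\partial_tv$. This bounds $\|\nabla v(t)\|_{L^s(B_{1/8})}$ uniformly for $|t|<1/64$. Hence
$$\|\nabla v\|_{Q_r}\le Cr^{1+2\alpha}\quad(r\le1/8),\qquad 2\alpha=d(1/2-1/s). \tag{5.1}$$

*One step.* Fix a dense sequence $(\Psi_l)$ in $L^2(Q_1)$. Call a scale $r\ge1$ *$n$-good* if
$$\|r^{-1}\phi^*(r\,\cdot)\|_{Q_2}\le\frac1n,\qquad\Big|\int_{Q_1}\Psi_l\,q^*(r\,\cdot)\Big|\le\frac1n\quad(l\le n).$$
We claim that there are $\theta\le1/64$ and $n$ with the following property. At any $n$-good scale $r$, every local solution for $a(r\,\cdot)$ in $Q_1$, relative to any such epigraph, satisfies
$$\|\nabla v\|_{Q_\theta}\le\theta^{1+\alpha}\|\nabla v\|_{Q_1}. \tag{5.2}$$

Fix $\theta$, and suppose that $v_n$ is a counterexample for each $n$, with $\|\nabla v_n\|_{Q_1}=1$. Use (L2) and (L1) to pass to a subsequence along which $v_n^\circ\to v$ in $L^2_{\rm loc}(Q_{1/2})$ and the gradients and fluxes converge weakly. We may also assume that the boundary graphs converge uniformly or leave the ball. Then $v$ vanishes outside the limit domain.

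Drop the index $n$ and the rescaling from the notation. Inside the domain,
$$e_j\cdot(a-\bar a)\nabla v=\partial_t(v\cdot\phi_j^*)-\nabla\cdot\big((a\nabla v)^T\phi_j^*-(q_j^*)^Tv\big).$$
Along the sequence, the rescaled $\phi^*$ tends to zero strongly. The rescaled $q^*$ is bounded by Caccioppoli's inequality, so it tends to zero weakly. The right side therefore tends to zero in distributions, and the limit $v$ is a local solution for $\bar a$. By (L1), (L2) and (5.1),
$$\theta^{1+\alpha}\le\limsup_n\|\nabla v_n\|_{Q_\theta}\le C\theta^{-1}\inf_c\|v-c\|_{Q_{4\theta}}\le C\theta^{1+2\alpha}.$$
This is impossible for small $\theta$, which proves the claim.

*Iteration.* Fix these $\theta$ and $n$. By (1.2) and Markov's inequality, a scale $r$ fails to be good with probability at most $(Cp^\gamma/r)^p$, for every $p\ge2$. Let $r_*$ be the least $\theta^{-k}$, $k\ge0$, such that all scales $\theta^{-l}$ with $l\ge k$ are good. Summing the probability bound with exponent $2p$ gives $[r_*]_p\le Cp^{2\gamma}$.

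Extend $r_*$ to a stationary field. Iterate (5.2) over the radii $\varepsilon\theta^{-l}$ between $\varepsilon r_*(y/\varepsilon)$ and $R$. This proves the lemma with $\mathcal X=Cr_*^{1+\alpha}$. ∎

Enlarge $\mathcal X$ so that the lemma also holds for the adjoint equation. Put $\omega_y=1$ if $\Omega$ is bounded, and $\omega_y=(1+|\cdot-y|/\varepsilon)^{-\alpha/2}$ if $\Omega=\mathbb R^d$.

**Lemma 5.2.** Let $v\in E_\Omega$ solve the equation or its adjoint with right side $G\in L^2$, compactly supported if $\Omega=\mathbb R^d$. Then, simultaneously for all such $G$,
$$\|\nabla v\|_{Q_{4\varepsilon}(y)}\le C\varepsilon\,\mathcal X^\varepsilon(y)\,\|\omega_yG\|.$$

*Proof.* Let $G_0$ be the restriction of $G$ to $Q_{4\varepsilon}(y)$. For $k\ge1$ with $2^{k+2}\varepsilon\le r_0$, let $G_k$ be its restriction to $Q_{2^{k+2}\varepsilon}(y)\setminus Q_{2^{k+1}\varepsilon}(y)$.

By (2.1) and (2.2), the corresponding solutions satisfy $\|\nabla v_k\|\le C2^k\varepsilon\|G_k\|$. Lemma 5.1 then gives
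$$\|\nabla v_k\|_{Q_{4\varepsilon}(y)}\le C\varepsilon\mathcal X^\varepsilon(y)2^{-k\alpha}\|G_k\|.$$
Sum over $k$ using Cauchy–Schwarz. If $\Omega$ is bounded, the remaining part of $G$ produces a solution with energy norm at most $C\|G\|$ that is a local solution in $Q_{r_0/2}(y)$. It contributes at most $C\varepsilon^{1+\alpha}\mathcal X^\varepsilon(y)\|G\|$. ∎

The next lemma iterates Caccioppoli's inequality as in [BH]. Related statements appear in [BGO, PWX].

**Lemma 5.3.** Let $G\mapsto v$ be a linear map from a Hilbert space into the local solutions in $Q_{4r}$. The Hilbert–Schmidt norm of $G\mapsto\nabla v|_{Q_r}$ is at most $C$ times the operator norm of $G\mapsto\nabla v|_{Q_{4r}}$.

*Proof.* Scale to $r=1$. Let $\mathcal H_\varrho$ be the $L^2(Q_\varrho)$-closure of the local solutions in $Q_\varrho$. For $\varrho<\varrho'\le2$, (L1) shows that the restriction $\mathcal H_{\varrho'}\to\mathcal H_\varrho$ factors through the embedding of $\{u\in E:\operatorname{supp}u\subset\overline{Q_2}\}$ into $L^2$.

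By (2.1), the operator $P_h$ approximates this embedding with rank $O(h^{-d-2})$ and error $O(h)$. So the $n$-th singular value of the restriction is $O(n^{-1/(d+2)})$.

Compose $d+2$ such restrictions between the radii $2$ and $3/2$. The composition has singular values $O(1/n)$, so its Hilbert–Schmidt norm is bounded. Precede it by (L2) and follow it by (L1). ∎

### 5.2 Bounded domains

Let $v$ be the adjoint solution with right side $G$. The derivative of $\int G\cdot u_\varepsilon$ in a direction $\dot a$ is $-\int\nabla v\cdot\dot a^\varepsilon\nabla u_\varepsilon$. Therefore
$$\Big|\partial\int G\cdot u_\varepsilon\Big|^2\le C\int\|\nabla v\|_{Q_\varepsilon(y)}^2\|\nabla u_\varepsilon\|_{Q_\varepsilon(y)}^2\frac{dy}{\varepsilon^{d+2}}. \tag{5.3}$$
Let $\tilde{\mathcal X}(z)=\int_{Q_1(z)}\mathcal X^2$, and put
$$\mathcal Y^2=\int\mathcal X^\varepsilon(y)^2\|\nabla u_\varepsilon\|_{Q_\varepsilon(y)}^2\frac{dy}{\varepsilon^{d+2}}=\int\tilde{\mathcal X}^\varepsilon|\nabla u_\varepsilon|^2.$$

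*Moments of $\mathcal Y$.* If $\mathcal X$ is constant, then $\mathcal Y\le C\|F\|$. In general, the energy inequality gives
$$\|u_\varepsilon(t)\|_\Omega\le\int_{-\infty}^t\exp(-c(t-t'))\|F(t')\|_\Omega\,dt'.$$
Together with Caccioppoli's inequality and (L3), this yields
$$\|\nabla u_\varepsilon\|_{L^s(\Omega\times(n,n+1))}\le b_n:=C\sum_{l\in\mathbb Z}\exp(-c|n-l|)\|F\|_{\Omega\times(l,l+1)}.$$
The numbers $b_n$ are deterministic, and $\sum b_n^2\le C\|F\|^2$. By Hölder's inequality,
$$\mathcal Y^2\le\sum_nb_n^2\,\|\tilde{\mathcal X}^\varepsilon\|_{L^{s/(s-2)}(\Omega\times(n,n+1))}.$$
Minkowski's inequality and stationarity now give
$$[\mathcal Y]_p\le Cp^\gamma\|F\|. \tag{5.4}$$

*Variance.* Let $(G_n)$ be the orthonormal basis of the range of $P_\varepsilon$ consisting of normalized cell indicators times basis vectors of $\mathbb R^m$. Let $v_n$ be the corresponding adjoint solutions.

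Only boundedly many cells meet $Q_{4\varepsilon}(y)$, and we apply Lemma 5.2 to each of them. On the closed span of the remaining $G_n$, apply Lemmas 5.2 and 5.3. We obtain
$$\sum_n\|\nabla v_n\|_{Q_\varepsilon(y)}^2\le C\varepsilon^2\mathcal X^\varepsilon(y)^2.$$
By (SG), (5.3) and (5.4),
$$\langle\|P_\varepsilon(u_\varepsilon-\langle u_\varepsilon\rangle)\|^2\rangle=\sum_n\operatorname{Var}\int G_n\cdot u_\varepsilon\le C\varepsilon^2\langle\mathcal Y^2\rangle\le C\varepsilon^2\|F\|^2.$$
Also $\|u_\varepsilon-P_\varepsilon u_\varepsilon\|\le C\varepsilon\|F\|$ for every $a$, by (2.1) and (2.2). Combining these bounds with Proposition 4.3, the error $Z=\|u_\varepsilon-u_0\|$ satisfies
$$\langle Z\rangle\le C\varepsilon\|F\|.$$

*Higher moments.* Apply (2.3) to $Z_\kappa=(\kappa+Z^2)^{1/2}$. Its derivative is that of $\int G\cdot u_\varepsilon$ with $G=(u_\varepsilon-u_0)/Z_\kappa$ held fixed, and $\|G\|\le1$. This $G$ is random, but Lemma 5.2 holds for all $G$ simultaneously. So (5.3) gives $|\partial Z_\kappa|\le C\varepsilon\mathcal Y$. Letting $\kappa\to0$,
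$$[Z]_p\le\langle Z\rangle+Cp\,\varepsilon[\mathcal Y]_p.$$
This proves Theorem 1(a), with $\gamma=1$ when $\mathcal X$ is constant.

### 5.3 The whole space

Let $Z=\|u_\varepsilon-u_0\|_{L^{2^*}}$. By Proposition 4.3, (2.1) and stationarity,
$$\langle Z\rangle\le C\langle\|w\|_E\rangle+C\varepsilon[\phi]_{2^*}\|\nabla u_0\|_{L^{2^*}}\le C\varepsilon\|F\|.$$
Regularize $Z$ as before. Its derivative now corresponds to a $G$ of norm at most one in the dual of $L^{2^*}$, so $\|\nabla v\|\le C$.

Let $\Lambda=(\varepsilon/\sqrt d)\mathbb Z^d\times\varepsilon^2\mathbb Z$. Every cube of radius $\varepsilon$ lies in some $Q_{4\varepsilon}(y)$ with $y\in\Lambda$. Use (5.3), applying Lemma 5.2 this time to $u_\varepsilon$:
$$|\partial Z|\le C\varepsilon\sup_{y\in\Lambda}\mathcal X^\varepsilon(y)\|\omega_yF\|.$$
If $\mathcal X$ is constant, this is at most $C\varepsilon\|F\|$. In general, for $p\ge2(d+3)/\alpha$, Minkowski's inequality gives
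$$\Big(\sum_{y\in\Lambda}\|\omega_yF\|^p\Big)^{2/p}\le\int|F|^2\Big(\sum_{y\in\Lambda}\omega_y^p\Big)^{2/p}\le C\|F\|^2.$$
Bounding the supremum by the $\ell^p$ sum yields $[\,|\partial Z|\,]_p\le C\varepsilon[\mathcal X]_p\|F\|$. Now (2.3) proves Theorem 1(b). ∎

## 6. The lower bound: proof of Theorem 1(c)

For $b\in\mathbb R^d$ let $D_bf(x,t)=f(x+\varepsilon b,t)-f(x,t)$. Recall that $u_\varepsilon-u_0=w+\varepsilon\phi_i^\varepsilon g_i$. By Proposition 4.3 and its proof,
$$[\|D_bw\|]_2\le\varepsilon|b|\,[\|\nabla w\|]_2=O(\varepsilon^{3/2}),\qquad \|D_bg\|+\|g-\nabla u_0\|=O(\varepsilon^{1/2}).$$
The operator $D_b$ has norm at most $2$ on $L^2(\mathbb R^d\times(0,T))$. By stationarity,
$$\liminf_{\varepsilon\to0}\varepsilon^{-2}\langle\|u_\varepsilon-u_0\|_{\Omega_T}^2\rangle\ge\frac14\int_{\Omega_T}\Big\langle\big|(\phi_i(b,0)-\phi_i(0,0))(\nabla u_0(z))_i\big|^2\Big\rangle dz.$$

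Suppose the left side is zero, and let $b$ range over $\mathbb Q^d$. Then for almost every $z$, the corrector $\phi_e$ in the direction $e=\nabla u_0(z)$ is independent of $x$. Hence $\nabla\cdot(ae)=\partial_t\phi_e$ is independent of $x$. Since $ae$ is bounded, testing with wide spatial cutoffs shows that $\nabla\cdot(ae)=0$.

Thus $\nabla u_0$ takes values in the subspace $\{e:\nabla\cdot(ae)=0\text{ a.s.}\}$, which is proper by assumption. This fails for a suitable $u_0\in C_c^\infty(\Omega_T)$, and that $u_0$ defines the required $F$. If $m=1$, it forces a fixed directional derivative of $u_0(t)\in H_0^1(\Omega)$ to vanish. Then $u_0=0$ and $F=0$. ∎

## 7. Periodic coefficients: proof of Theorem 3

We average over shifts, as in [ZP], and then remove the average. Let $y$ be uniformly distributed in $[0,1)^{d+1}$. The stationary field $a(\cdot+y)$ satisfies (H), because the spectral measures of its correctors and fluxes are supported in $2\pi\mathbb Z^{d+1}\setminus\{0\}$.

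Let $\mathcal D(u_0)=1$ and $F=(\partial_t-\nabla\cdot\bar a\nabla)u_0$, so that $\|F\|\le C$. Let $u^y$ be the solution from §4.3 for the coefficient $a(\cdot/\varepsilon+y)$. Then $\|u^y-u_0\|_E\le C$. Put $\ell=\sqrt d\,\varepsilon$, and define on $\{\delta>\ell\}\times\mathbb R$
$$D=\int u^y(\cdot-\varepsilon y)\,dy-u_0.$$
On this set, $u_0+D$ solves the equation with the unshifted coefficient $a^\varepsilon$ and right side $\tilde F=\int F(\cdot-\varepsilon y)\,dy$. By (2.1), $\|F-\tilde F\|_{E^*}\le C\varepsilon$.

Write $D$ as the average of $(u^y-u_0)(\cdot-\varepsilon y)$ plus the average of $u_0(\cdot-\varepsilon y)-u_0$. Use (4.4), (4.2), (2.1) and the Friedrichs inequality $\|\psi\|_{O_r}\le Cr\|\nabla\psi\|_{O_{2r}}$ for $\psi\in E_\Omega$. With $S=\{\ell<\delta<6\ell\}\times\mathbb R$, these give
$$\|D\|\le C\varepsilon,\qquad\|\nabla D\|_S+\varepsilon^{-1}\|D\|_S\le C\varepsilon^{1/2}. \tag{7.1}$$

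Let $\chi$ be a cutoff that vanishes on $O_{2\ell}$, equals one on $\Omega\setminus O_{3\ell}$, and satisfies $|\nabla\chi|\le C/\varepsilon$. Then $W=u_\varepsilon-u_0-\chi D$ belongs to $E_\Omega$, and
$$\begin{aligned}B_\varepsilon(W,\psi)={}&\int(F-\tilde F)\cdot\chi\psi+\int(\bar a-a^\varepsilon)\nabla u_0\cdot\nabla((1-\chi)\psi)\\&+\int a^\varepsilon\nabla D\cdot(\psi\otimes\nabla\chi)-\int a^\varepsilon(D\otimes\nabla\chi)\cdot\nabla\psi.\end{aligned}$$
By (7.1), (4.2) and the Friedrichs inequality,
$$|B_\varepsilon(W,\psi)|\le C\varepsilon\|\psi\|_E+C\varepsilon^{1/2}\|\nabla\psi\|_{O_{6\ell}}. \tag{7.2}$$

First, (7.2) and (2.2) give $\|W\|_E\le C\varepsilon^{1/2}$. With (7.1) and (4.2), this implies $\|\nabla u_\varepsilon\|_{O_{6\ell}}\le C\varepsilon^{1/2}$. The same argument for the adjoint solution $v_\varepsilon$ with right side $G$ gives $\|\nabla v_\varepsilon\|_{O_{6\ell}}\le C\varepsilon^{1/2}\|G\|$.

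Now take $\psi=v_\varepsilon$ in (7.2). We obtain $|\int G\cdot W|\le C\varepsilon\|G\|$. Together with (7.1), this proves
$$\|u_\varepsilon-u_0\|\le C\varepsilon\,\mathcal D(u_0). \tag{7.3}$$
The parabolic assertion follows from (4.3).

For the elliptic assertion, fix $\vartheta\in C_c^\infty(\mathbb R)$ with $\|\vartheta\|=1$, and apply (7.3) to $u_0=\vartheta(t/T)\bar u_0(x)$. Then $\mathcal D(u_0)^2=T\mathcal M(\bar u_0)^2+O(1)$ as $T\to\infty$.

The function $u_\varepsilon-\vartheta(t/T)\bar u_\varepsilon$ lies in $E_\Omega$ and solves the equation with right side $T^{-1}\vartheta'(t/T)(\bar u_0-\bar u_\varepsilon)$. Its $L^2$ norm is therefore $O(T^{-1/2})$. Divide (7.3) by $T^{1/2}$, let $T\to\infty$, and use (4.1). ∎

## References

- [ABM] S. Armstrong, A. Bordas, J.-C. Mourrat, *Quantitative stochastic homogenization and regularity theory of parabolic equations*, Anal. PDE 11 (2018).
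- [AL] M. Avellaneda, F.-H. Lin, *Compactness methods in the theory of homogenization*, Comm. Pure Appl. Math. 40 (1987).
- [BGO] P. Bella, A. Giunti, F. Otto, *Quantitative stochastic homogenization: local control of homogenization error through corrector*, IAS/Park City Math. Ser. 23 (2017).
- [BH] M. Bebendorf, W. Hackbusch, *Existence of $\mathcal H$-matrix approximants to the inverse FE-matrix of elliptic operators with $L^\infty$-coefficients*, Numer. Math. 95 (2003).
- [D] B. Dahlberg, *Poisson semigroups and singular integrals*, Proc. Amer. Math. Soc. 97 (1986).
- [DO] M. Duerinckx, F. Otto, *Higher-order pathwise theory of fluctuations in stochastic homogenization*, Stoch. PDE Anal. Comput. 8 (2020).
- [GiS] M. Giaquinta, M. Struwe, *On the partial regularity of weak solutions of nonlinear parabolic systems*, Math. Z. 179 (1982).
- [GS] J. Geng, Z. Shen, *Convergence rates in parabolic homogenization with time-dependent periodic coefficients*, J. Funct. Anal. 272 (2017).
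- [GX] J. Geng, Q. Xu, *Sharp error estimates in stochastic homogenization of parabolic systems with time-dependent coefficients*, arXiv:2605.18201.
- [HMMM] S. Hofmann, D. Mitrea, M. Mitrea, A. Morris, *$L^p$-square function estimates on spaces of homogeneous type and on uniformly rectifiable sets*, arXiv:1301.4943.
- [HMT] S. Hofmann, M. Mitrea, M. Taylor, *Symbol calculus for operators of layer potential type on Lipschitz surfaces with VMO normals, and related pseudodifferential operator calculus*, Anal. PDE 8 (2015).
- [JO] M. Josien, F. Otto, *The annealed Calderón–Zygmund estimate as convenient tool in quantitative stochastic homogenization*, J. Funct. Anal. 283 (2022).
- [K] S. Kaplan, *Abstract boundary value problems for linear parabolic equations*, Ann. Scuola Norm. Sup. Pisa 20 (1966).
- [KLS] C. Kenig, F. Lin, Z. Shen, *Convergence rates in $L^2$ for elliptic homogenization problems*, Arch. Ration. Mech. Anal. 203 (2012); arXiv:1103.0023.
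- [LSU] O. Ladyzhenskaya, V. Solonnikov, N. Ural'tseva, *Linear and Quasi-linear Equations of Parabolic Type*, AMS, 1968, Chapter III.
- [MO] D. Marahrens, F. Otto, *Annealed estimates on the Green function*, arXiv:1304.4408.
- [PWX] J. Pan, L. Wang, Q. Xu, *Fundamental solution expansions in stochastic homogenization of parabolic systems with time-dependent coefficients*, arXiv:2610.16846.
- [S] T. Suslina, *Homogenization of the Dirichlet problem for elliptic systems: $L_2$-operator error estimates*, Mathematika 59 (2013).
- [XZ] Q. Xu, S. Zhou, *Quantitative estimates in homogenization of parabolic systems of elasticity in Lipschitz cylinders*, arXiv:1705.01479.
- [Z] J. Zhuge, *Uniform boundary regularity in almost-periodic homogenization*, arXiv:1606.04629.
- [ZP] V. Zhikov, S. Pastukhova, *On operator estimates for some problems in homogenization theory*, Russ. J. Math. Phys. 12 (2005).
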